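\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\CCC{{\cal C}}
\def\EEE{{\cal E}}
\def\HHH{{\cal H}}
\def\NNN{{\cal N}}
\def\OOO{{\cal O}}
\def\XXX{{\cal X}}
\def\ZZZ{{\cal Z}}
\def\nn{{\mathfrak n}}
\def\mm{{\mathfrak m}}
\def\ee{{\bf e}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\Sel{\mathop{\rm Sel}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\Gal{\mathop{\rm Gal}\nolimits}
\def\Fr{{\rm Fr}}
\def\Ver{{\rm Ver}}
\def\Sha{{\rm Sha}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\Box$\par\bigskip}

\begin{document}

\begin{center}
{\Large\bf Strong Weil curves over $\FF_q(T)$ with arbitrary conductor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
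We determine the strong Weil curve in every isogeny class of modular
elliptic curves over $\FF_q(T)$, with no restriction on the conductor or
the characteristic. Schweizer had done this for conductors
$\infty\cdot\nn$ with $\deg(\nn)=3$. The strong Weil curve is the quotient
of an explicitly described curve by a cyclic group of rational points, and
the order of this group is given by a formula involving $L(E,1)$. As a
corollary we find that the largest inseparability degree of the
$j$-invariant of a strong Weil curve in characteristic $p$ is $1$ for
$p\ge 13$, is $p$ for $p=5,7,11$, and is $9$ for $p=3$, whereas for $p=2$
there is no bound.
\end{abstract}

\subsection*{0. Introduction}

An elliptic curve over $K=\FF_q(T)$ with conductor $\infty\cdot\nn$ and
split multiplicative reduction at $\infty$ is covered by the Drinfeld
modular curve $X_0(\nn)$. Exactly one curve $E_0$ in its isogeny class, the
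strong Weil curve, embeds into the Jacobian of $X_0(\nn)$. Gekeler and
Reversat [GeRe] constructed $E_0$ analytically, and Gekeler [Ge] expressed
the pole order of $j(E_0)$ at $\infty$ in terms of the homology of a
quotient of the Bruhat-Tits tree. This allows one to treat individual
examples, but the size of the quotient graph grows exponentially with
$\deg(\nn)$.

The isogeny class is infinite, owing to the Frobenius isogeny. Papikian
[Pa1], [Pa2] proved that $E_0$ is Frobenius minimal if $\nn$ is
irreducible, and related this property at other levels to congruences
between cusp forms. For $\deg(\nn)=3$, where the quotient graph has a
uniform description, Schweizer [Sch] expressed the pole order of $j(E_0)$
through numbers of points of reductions. He found equations for all strong
Weil curves of such a level that are not semistable, showed that the
semistable ones are Frobenius minimal, and deduced that all of them give
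rational elliptic surfaces. Some of his curves in characteristics $2$, $3$
and $5$ are not Frobenius minimal.

In this paper we determine $E_0$ for every $\nn$. Let $12h$ be the smallest
degree of a minimal discriminant in the class. Among the curves attaining
it, let $E_1$ be the one for which $M=-v_\infty(j(E_1))$ is largest. Let
$N$ be the greatest common divisor of the numbers of points of the good
reductions. We prove (Theorem 4.1) that
$$-v_\infty(j(E_0))=\gcd\big(M,\ Nq^{h-1}L(E_1,1)\big),$$
and that $E_0$ is the quotient of $E_1$ by the unique subgroup of $E_1(K)$
whose order is $M$ divided by this number. So the strong Weil curve can be
found from the arithmetic of the isogeny class, without any calculation on
the tree. The formula holds at the characteristic $p$ and at the divisors
of $q-1$ as well. Its $p$-part tells us exactly how far strong Weil curves
can be from Frobenius minimal (Theorem 5.1).

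By Gekeler's formula the problem is to determine the group of periods of a
harmonic cochain. Section 2 bounds the valuations of the periods from
below, by running the proof of the Artin-Tate formula [Mi2] for one
character at a time. This sharpens an estimate of P\'al [P\'al] by the
factor $M$. Section 3 bounds the $p$-adic valuation from above, by
constructing a $\ZZ_p$-extension over which $E_1$ has small Selmer groups.

Several ideas come from the theory over $\QQ$. The curve $E_1$ plays the
role of the minimal curve of Stevens [St], who also connected that curve
with the integrality of twisted $L$-values. The use of Dirichlet's theorem
to pass from twists to periods is as in [AsSt], and the term $NL(E_1,1)$
arises as in Mazur's winding homomorphism [Ma]. Section 3 is in the spirit
of Greenberg's conjecture on $\mu$-invariants [Gr] and of the method of
Mazur and Rubin [MaRu] for lowering Selmer ranks by adding ramification.

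\subsection*{1. Basic facts}

Let $q=p^r$, $A=\FF_q[T]$ and $K=\FF_q(T)$. We fix a $K$-isogeny class
$\CCC$ of elliptic curves with conductor $\infty\cdot\nn$ and split
multiplicative reduction at $\infty$, and write $E_0$ for its strong Weil
curve. For $E\in\CCC$ put
$$c(E)=-v_\infty(j(E)),\qquad h(E)=\deg(\omega_E)=\frac{\deg(\Delta_E)}{12},$$
where $\omega_E$ is the Hodge bundle of the N\'eron model over $\PP^1$ and
$\Delta_E$ is the minimal discriminant. We call $h(E)$ the {\bf height}.
The elliptic surface of $E$ is rational over $\overline{\FF_q}$ if and only
if $h(E)=1$.

A separable isogeny $E\to E'$ induces a non-zero map
$\omega_{E'}\to\omega_E$, so $h(E')\le h(E)$, with equality exactly if the
isogeny is \'etale on N\'eron models. Hence isogenies of degree prime to
$p$ preserve the height. The dual $\Ver:E^{(p)}\to E$ of the Frobenius
isogeny $\Fr$ is separable, so $h(E)\le h(E^{(p)})$. An isogeny of prime
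degree $\ell$ multiplies $c(E)$ by $\ell$ if its kernel is the subgroup
$\mu_\ell$ of the Tate curve at $\infty$, and divides $c(E)$ by $\ell$
otherwise.

Let $h$ be the least height in $\CCC$. Choose a curve $E_1$ of height $h$
for which $M=c(E_1)$ is as large as possible; note that $c(E)\le 12h(E)$.
In particular $h(E_1^{(p)})>h$.

\head{Lemma 1.1.} {\it Let $E\in\CCC$.
\begin{itemize}
\item[a)] The prime-to-$p$ part of $c(E)$ divides $M$.
\item[b)] We have $h(E)=h$ if and only if $c(E)$ divides $M$. This is the
case if $E$ is Frobenius minimal.
\item[c)] If $c(E)=M$, then $E\cong E_1$.
\item[d)] The torsion subgroup of $E_1(K)$ is cyclic.
\end{itemize}}
\noindent{\bf Proof.}
Take an isogeny $E_1\to E$ of minimal degree. The prime-to-$p$ part of its
kernel is cyclic, and the $p$-part is \'etale or connected. For $\ell\ne p$
the quotient of $E_1$ by the $\ell$-part has height $h$, and its pole order
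is $M$ with the $\ell$-part replaced by that of $c(E)$. This gives a).

If the $p$-part is \'etale, then $h(E)=h$ and $c(E)$ divides $M$. Otherwise
$E$ is not Frobenius minimal, $h(E)\ge h(E_1^{(p)})>h$, and
$\ord_pc(E)>\ord_pM$. This gives b).

If $c(E)=M$, the $p$-part is trivial. Write the $\ell$-part as a chain of
$\ell$-isogenies. The first one divides the pole order by $\ell$, since $M$
is maximal. After such a step the dual isogeny has kernel $\mu_\ell$, so by
cyclicity the next step divides again. Hence the chain is empty, which
proves c). Finally, if $E_1[\ell]\subset E_1(K)$, then $\ell\ne p$ and
$E_1/\mu_\ell$ is defined over $K$, contradicting a).
\qed

Let $a_b$ be the coefficient of the $L$-series of $\CCC$ at the ideal $(b)$
of $A$. For a prime $x\nmid\nn$ let $N_x=q^{\deg x}+1-a_x$ be the number of
points of the reduction, and put
$$N=\gcd\{N_x\ :\ x\nmid\nn\}.$$
All $L$-functions include the Euler factor at $\infty$, and $L(E,\chi,1)$
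is the central value of the twist by $\chi$.

For $u\in K_\infty$ let $\psi(u)$ be the value of a fixed non-trivial
character of $\FF_q$ on the coefficient of $T^{-1}$. The normalized
eigenform $f$ of $\CCC$ is a cuspidal $\Gamma_0(\nn)$-invariant harmonic
cochain on the Bruhat-Tits tree. On the edge that is represented by
$\left(\begin{smallmatrix}T^{-i}&u\\0&1\end{smallmatrix}\right)$ and
oriented towards $\infty$ it takes the value
\begin{equation}
f(i,u)=q^{2-i}\sum_{0\ne b\in A,\ \deg b\le i-2}a_b\,\psi(bu).
\end{equation}
These values generate a group $p^{-m}\ZZ$ with $m\ge0$
[P\'al, Proposition 1.2].

For $z\in K$ let $\lambda(z)=\sum_if(i,z)$ be the finite sum of $f$ along
the geodesic from $z$ to $\infty$. The {\bf period} $[\gamma]$ of
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma_0(\nn)$ is the sum of $f$ along the path from $\gamma v$ to $v$,
for any vertex or cusp $v$. The map $\gamma\mapsto[\gamma]$ is a
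homomorphism, and
$$[\gamma]=\lambda(b/d)-\lambda(0).$$

\head{Theorem 1.2.} {\it
\begin{itemize}
\item[a)] {\rm [GeRe, Section 9], [Ge, Corollary 3.19]}
The numbers $p^m[\gamma]$ form the group $c(E_0)\ZZ$. If $t$ is the Tate
period of $E_0$, the uniformization $\pi:X_0(\nn)\to E_0$ is induced by a
nowhere vanishing holomorphic function $u$ on the Drinfeld upper half-plane
with $u(\gamma z)=t^{p^m[\gamma]/c(E_0)}u(z)$.
\item[b)] {\rm [P\'al, Theorem 1.3]} We have $m\le r(h-1)$.
\end{itemize}}

In [Ge] the number $p^m[\gamma]$ appears, up to sign, as the scalar product
of the primitive cochain $p^mf$ with the cycle attached to $\gamma$.

For monic non-constant $\mm\in A$ put $G_\mm=(A/\mm)^*/\FF_q^*$. The Gauss
sum $\tau(\chi)=\sum_{a\bmod\mm}\chi(a)\psi(a/\mm)$ of a primitive
character $\chi$ of $G_\mm$ satisfies
$\tau(\chi)\tau(\overline\chi)=q^{\deg\mm}$. The following identities are
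standard (compare [P\'al, Section 3]).

\head{Lemma 1.3.} {\it Let $\zeta$ be a root of unity.
\begin{itemize}
\item[a)] $\sum_if(i,0)\zeta^{i-2}=(q-1)L(E,\zeta^{\deg},1)$. The number
$\Lambda=q^{h-1}L(E,1)$ is an integer.
\item[b)] If $\mm$ is prime to $\nn$ and $\chi$ is a primitive character of
$G_\mm$, then
$$\sum_{a\in G_\mm}\overline\chi(a)\sum_if(i,a/\mm)\zeta^{i-2}
=\tau(\overline\chi)L(E,\chi\zeta^{\deg},1).$$
\item[c)] For a prime $x\nmid\nn$ we have
$\sum_{a\in G_x}(\lambda(a/x)-\lambda(0))=-N_xL(E,1)$.
\end{itemize}}
\noindent{\bf Proof.}
By (1), the value $f(i,u)$ is unchanged if $u$ is multiplied by an element
of $\FF_q^*$, and
$$\sum_if(i,u)X^{i-2}=\frac1{1-X/q}\sum_{b\ne0}a_b\psi(bu)(X/q)^{\deg b}.$$
The identities in a) and b) follow. The numbers $q^{h-1}f(i,0)/(q-1)$ lie
in $\ZZ[1/p]$ by (1) and are $p$-integral by Theorem 1.2 b), so
$\Lambda\in\ZZ$. The Hecke relation
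$\lambda(0)+\sum_{a\bmod x}\lambda(a/x)=a_x\lambda(0)$ gives c).
\qed

\subsection*{2. A lower bound}

We normalize the valuation of $\overline{\QQ_\ell}$ by $\ord_\ell(\ell)=1$.

\head{Proposition 2.1.} {\it Let $E\in\CCC$, let $x$ be a prime of good
ordinary reduction, and let $\ell$ be a prime number, possibly $p$, that
does not divide $\#G_x$. Then every non-trivial character
$\chi:G_x\to\overline{\QQ_\ell}^*$ satisfies
$$\ord_\ell\big(q^{h(E)-1}\tau(\overline\chi)L(E,\chi,1)\big)\ge
\ord_\ell c(E).$$}
\noindent{\bf Proof.}
We may assume $L(E,\chi,1)\ne0$. Let $C\to\PP^1$ be the cover with group
$G=G_x$ given by class field theory. It is totally ramified at $x$,
unramified elsewhere, and totally split at $\infty$. Let $\EEE\to C$ be the
minimal regular model of the base change of $E$. A bar denotes extension of
scalars to $\overline{\FF_q}$.

Let $s$ be the number of conjugates of $\chi$ over $\QQ_\ell$. Let
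$\ee\in\ZZ_\ell[G]$ be the idempotent that cuts out of the cohomology the
$L$-functions twisted by these conjugates, and let $\ee^*$ be its image
under $g\mapsto g^{-1}$.

Let $\Theta\subset NS(\overline\EEE)$ be spanned by the components of
fibers that do not meet the zero section. By [Shi] we have
$\Pic^\tau(\EEE)=\Pic^0(C)$, and the quotient of $NS(\overline\EEE)$ by
$\Theta$, the zero section and a fiber is the Mordell-Weil group over
$\overline C$. Separable torsion points of $E$ are unramified at $x$; for
$p$-power torsion this holds because $x$ is ordinary. As $G$ is the inertia
group at $x$, it follows that
\begin{equation}
\hbox{$\ee$ and $\ee^*$ kill the $\ell$-primary torsion of the
Mordell-Weil group.}
\end{equation}

There is a $G$-equivariant distinguished triangle
$$R\Gamma(\EEE,\ZZ_\ell(1))\longrightarrow\NNN
\stackrel{1-\Phi}{\longrightarrow}\HHH.$$
For $\ell\ne p$ we take $\NNN=\HHH=R\Gamma(\overline\EEE,\ZZ_\ell(1))$, and
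$\Phi$ is the Frobenius. For $\ell=p$ the first term is flat cohomology,
$\HHH=R\Gamma(\EEE,W\Omega^\bullet)$ is crystalline cohomology,
$\NNN=R\Gamma(\EEE,VW\OOO\to W\Omega^1\to W\Omega^2)$, and $\Phi$ is the
absolute Frobenius divided by $p$ (see [Il, I.5.7 and II.5]). In this case
the cone of the inclusion $\NNN\to\HHH$ is $R\Gamma(\EEE,\OOO)$.

We take $\ee$-parts and remove the two direct summands that come from $C$
by means of the projection and the zero section. Then we divide $\NNN$ and
$\HHH$ by the free module in degree $2$ spanned by $\Theta$, which for
$\ell=p$ means the Galois invariants of
$\ee(\Theta\otimes W(\overline{\FF_q}))$. The result is a triangle
$\ZZZ\to\NNN'\to\HHH'$. The complex $\HHH'$ has no cohomology in degrees
$\le1$, and $\HHH'\otimes\QQ$ has cohomology only in degree $2$. There the
$\QQ_\ell$-determinant of $1-\Phi$ is the product of the $s$ conjugate
values $L(E,\chi',1)$, by the trace formula. So $\ZZZ$ has finite
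cohomology groups, and
\begin{equation}
\sum_i(-1)^{i+1}\ord_\ell\#H^i(\ZZZ)
=s\ord_\ell L(E,\chi,1)+\ord_\ell\#\ee H^2(\EEE,\OOO),
\end{equation}
where the last term is to be read as $0$ if $\ell\ne p$.

We claim that $H^i(\ZZZ)=0$ for even $i$; only $i=2$ and $i=4$ need an
argument. The group $H^2(\ZZZ)$ is the kernel of $1-\Phi$ on $H^2(\NNN')$.
It therefore embeds into the quotient of
$\ee H^2(\overline\EEE,\ZZ_\ell(1))$ by $\ee(\Theta\otimes\ZZ_\ell)$. This
quotient is an extension of a part of the Tate module of the Brauer group
by the $\ee$-part of the Mordell-Weil group. By (2) it is torsion free, so
the finite group $H^2(\ZZZ)$ is trivial. Next, $H^i(\EEE,\ZZ_\ell(1))$ is
Pontryagin dual to $H^{5-i}(\EEE,\QQ_\ell/\ZZ_\ell(1))$; for $\ell=p$ see
[Mi3, Section 1]. Since
$H^1(\EEE,\QQ_\ell/\ZZ_\ell(1))=\Pic(\EEE)[\ell^\infty]$ comes from $C$, we
get $H^4(\ZZZ)=0$.

Now let $\Theta_\infty$ be the part of $\Theta\otimes\ZZ_\ell$ that lies
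over $\infty$. The fibers there are split of type $I_{c(E)}$ and are
permuted simply transitively by $G$. Hence the discriminant group of
$\Theta_\infty$ is $(\ZZ_\ell/c(E))[G]$. By (2) and the Kummer sequence,
$\ee^*\Theta_\infty\otimes\QQ_\ell/\ZZ_\ell$ embeds into
$H^2(\EEE,\QQ_\ell/\ZZ_\ell(1))$. By duality we get a surjection
$$\ee H^3(\EEE,\ZZ_\ell(1))\longrightarrow\Hom(\ee^*\Theta_\infty,\ZZ_\ell).$$
It kills the summands coming from $C$, and on the image of
$\ee H^1(\FF_q,\Theta\otimes\ZZ_\ell)$ it is given by intersection numbers.
The quotient by these summands and this image is $H^3(\ZZZ)$. So
$H^3(\ZZZ)$ maps onto the $\ee$-part of the discriminant group, and the
left side of (3) is at least $s\ord_\ell c(E)$. For $\ell\ne p$ this
finishes the proof, as $\tau(\overline\chi)$ is an $\ell$-adic unit.

Let $\ell=p$, and put $d=\deg x$ and $g=\dim_{\FF_q}\ee H^1(C,\OOO)$. Since
$C$ is unramified at the bad places, $H^2(\EEE,\OOO)$ is the first
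cohomology group of the pullback of $\omega_E^{-1}$ to $C$. The $\ee$-part
of the direct image of $\OOO_C$ is a vector bundle of rank $s$ on $\PP^1$
without sections. So Riemann-Roch gives
$$\dim_{\FF_q}\ee H^2(\EEE,\OOO)=s\,h(E)+g.$$
The $L$-polynomial of $\chi$ has degree $d-2$, and its leading coefficient
is, up to sign, the sum of $\chi(b)$ over the monic $b$ of degree $d-1$,
which equals $-\tau(\chi)/q$. On the other hand, the determinant of the
$q$-Frobenius on $\ee H^1_{crys}(C)$ has valuation
$r\dim\ee H^0(C,\Omega^1)=r(s(d-2)-g)$. Hence
$\ord_p\tau(\chi)=r(d-1-g/s)$ and $\ord_p\tau(\overline\chi)=r(1+g/s)$.
Thus the last term in (3) equals $s\ord_p(q^{h(E)-1}\tau(\overline\chi))$.
\qed

\subsection*{3. An upper bound}

In this section $E=E_1$. We treat two cases at once and distinguish them
by a parameter $\eta\in\{0,1\}$. We write $d(\chi)$ for the degree of the
conductor of $\chi$.

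\head{Proposition 3.1.} {\it There is a $\ZZ_p$-extension of $K$,
unramified at the places of bad reduction and totally split at $\infty$ if
$\eta=1$, whose characters $\chi$ of order $p^n$ satisfy
$$\ord_p\big(q^{h-1+d(\chi)/2}L(E,\chi,1)\big)\le\eta\ord_pM+O(p^{-n})$$
for $n\to\infty$.}
\par\bigskip

The proof needs some preparation. We consider simultaneously the following
isogenies $\theta:B\to B'$:
\begin{itemize}
\item[] $\theta_1$ is multiplication by $p$ on $E$;
\item[] $\theta_2=\Fr\times\Ver:E\times E^{(p)}\to E^{(p)}\times E$;
\item[] $\theta_3$ is defined only if $E=\widetilde E^{(p)}$, and is the
analogue of $\theta_2$ for $\widetilde E$.
\end{itemize}
In each case the kernel $W$ is an extension of the \'etale quotient $D$ of
$E[p]$ by its Cartier dual $D^*$. Let $\delta:G_K\to\FF_p^*$ be the
character of $D$. Put $\nu=K_s^*/K_s^{*p}$, written additively, where $K_s$
is the separable closure. Over $K_s$ the extension $W$ has a class
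$Q\in\nu$ with $\sigma Q=\delta(\sigma)^2Q$. For $\theta_2$ and $\theta_3$
we have $Q=0$. For $\theta_1$ we have $Q=0$ if and only if $E$ has an
\'etale subgroup of order $p$, that is, if $\theta_3$ is defined.

We call a class in the flat cohomology group $H^1(k,W)$ a {\bf Kummer
class} if it vanishes in $H^1(k,B)$. An element of $\nu$ is called a
{\bf unit at $v$} if locally it is represented by a unit of the maximal
unramified extension $K_v^{ur}$ of $K_v$.

Let $F=\FF_p((X))$, and let $R$ be $F$ or $F[\varepsilon]$ with
$\varepsilon^2=0$. Accordingly let $\nu_R$ be $\nu((X))$ or
$\nu((X))[\varepsilon]$. The derived direct image of $W$ on the \'etale
site of $K$ is the complex $D\to\nu\otimes D^{-1}$ given by $Q$. So for a
continuous character $\rho:G_K\to R^*$ the classes in
$H^1(K,W\otimes R(\rho))$ are represented by pairs $(\alpha,a)$, with
$\alpha:G_K\to R$ continuous and $a\in\nu_R$, such that
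\begin{equation}
\alpha(\sigma\sigma')=\alpha(\sigma)+\delta\rho(\sigma)\alpha(\sigma'),
\qquad\delta^{-1}\rho(\sigma)\,\sigma a-a=\alpha(\sigma)Q.
\end{equation}
The coboundaries are the pairs $((\delta\rho-1)u,uQ)$ with $u\in R$. The
same description holds over local fields.

If $(\beta,b)$ is such a pair for $\rho'$, the cup product of the two
classes with respect to the Weil pairing is represented, up to sign, by the
cocycle
\begin{equation}
z(\sigma)=\beta(\sigma)a+\alpha(\sigma)b+\alpha(\sigma)\beta(\sigma)Q
\end{equation}
with values in $\nu_R(\rho\rho')$. Indeed, with trivial coefficients the
two classes are extensions of $\ZZ/p$ by $W$ and of $W$ by $\mu_p$. The cup
product is the obstruction to fitting them into one group scheme, that is,
to completing $Q,a,b$ by some $c\in\nu$ to an equivariant $2\times2$ matrix
of extension classes, and the condition on $c$ is $\sigma c-c=z(\sigma)$.
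Recall also that $H^1(G_K,\nu)={\rm Br}(K)[p]$, and that over a local field
the cup product of two Kummer classes vanishes [Mi4, III.7].

Let $S$ be the finite set of places of bad or supersingular reduction. We
call a continuous homomorphism $\kappa:G_K\to\ZZ_p$ {\bf admissible} if it
is ramified at finitely many places only, none of them in $S$, and if it is
non-zero on the decomposition group $G_v$ for each $v\in S$, except that
for $\eta=1$ we require $\kappa(G_\infty)=0$ instead.

We will construct homomorphisms as follows. Let $S'\ni\infty$ be a finite
set of places and $x\notin S'$. By class field theory, the homomorphisms
that are unramified outside $x$ and vanish on $G_v$ for $v\in S'$
correspond to the homomorphisms on $K_x^*$ that kill the group $U$ of
$(S'\cup\{x\})$-units. The pro-$p$ completion of $K_x^*$ is a product of
copies of $\ZZ_p$. As $K_x/K$ is separable, $U/U^p$ embeds into
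$K_x^*/K_x^{*p}$, so $U\otimes\ZZ_p$ is a direct factor. Therefore
\begin{equation}
\hbox{every continuous homomorphism $K_x^*/U\to\FF_p$ lifts to $\ZZ_p$.}
\end{equation}
Take $S'=\{\infty\}$ and $x\notin S$. The finite primes in $S$ are
independent in $K_x^*/UK_x^{*p}$, so admissible $\kappa$ exist for
$\eta=1$. For $\eta=0$ the constant field extension provides one.

Let $\kappa$ be admissible. Let $\rho$ be $\rho_\kappa=(1+X)^\kappa$, or a
deformation $\rho_\kappa(1+\varepsilon\xi)$ where $\xi:G_K\to\FF_p$ is a
homomorphism vanishing on $G_v$ for $v\in S$. Choose a finite set $\Sigma$
of places, disjoint from $S$, such that $\rho$ is unramified outside
$\Sigma$ and $\kappa(G_v)\ne0$ for $v\in\Sigma$; we only use $\xi$ for
which this is possible. Put $K_v'=K_v^{ur}$, except that
$K'_\infty=K_\infty$ if $\eta=1$. We define $\Sel(\rho)$ as the group of
classes $(\alpha,a)$ such that
\begin{itemize}
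\item[(i)] for $v\in\Sigma$ the restriction of $\alpha$ to $G_v$ is a
coboundary;
\item[(ii)] for $v\notin\Sigma$ all coefficients (of $X^i$ and
$X^i\varepsilon$) of the restriction to $K_v'$ are Kummer classes.
\end{itemize}
For $v\notin S$ the Kummer classes are those that extend over the ring of
integers. Hence $Q$ is a unit at $v$, and (ii) says that $\alpha$ is
unramified and the coefficients of $a$ are units at $v$. If moreover
$\kappa(G_v)\ne0$, this is equivalent to the condition in (i). Indeed,
$\delta^{\pm1}\rho-1$ is then invertible at the Frobenius element, so
unramified cocycles $\alpha$ are coboundaries, and for $\alpha=0$ equation
(4) forces $a$ to have valuation $0$. Thus $\Sel(\rho)$ does not depend on
$\Sigma$.

\head{Lemma 3.2.} {\it
\begin{itemize}
\item[a)] Let $L/K$ be a $\ZZ_p^d$-extension with group $\Gamma$,
unramified outside $\Sigma$ and split at $\infty$ if $\eta=1$. There is a
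finitely generated $\FF_p[[\Gamma]]$-module $\XXX$ such that, functorially
for all $\rho$ as above that factor through $\Gamma$,
$$\Sel(\rho)=\Hom_{\FF_p[[\Gamma]]}(\XXX,R(\rho)).$$
\item[b)] If $L_n$ are the layers of the $\ZZ_p$-extension cut out by
$\kappa$, the usual $\theta$-Selmer group over $L_n$ has $\FF_p$-dimension
$p^n\dim_F\Sel(\rho_\kappa)+O(1)$. For $\theta_2$ and $\theta_3$ this holds
for the summands $D^*$ and $D$ separately.
\end{itemize}}
\noindent{\bf Proof.}
Let ${\cal S}\subset H^1(L,W)$ consist of the classes that vanish in
$H^1(L_w,D)$ at the places above $\Sigma$ and become Kummer classes over
$K_v'$ at all other places. Let $\XXX$ be its Pontryagin dual.

Apply inflation-restriction to the quotients modulo $X^i$ of the standard
lattice in $R(\rho)$. The error terms are cohomology groups of the abelian
group $\Gamma$ with coefficients in these quotients tensored with $W(L)$,
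which has order at most $p$. They are killed by $\rho(\gamma)-1$ for every
$\gamma\in\Gamma$, so they disappear after passing to the limit and
inverting $X$. The same argument applies to $D$ and the decomposition
groups at $v\in\Sigma$. Hence $\Sel(\rho)$ is the group of invariant
Laurent series with coefficients in ${\cal S}$ (or ${\cal S}[\varepsilon]$),
that is, of continuous equivariant maps $\XXX\to R(\rho)$.

Let $k$ be a finite layer of $L$. The kernel and cokernel of the map
$H^1(k,W)\to H^1(L,W)^{\Gal(L/k)}$ have bounded order. The preimage of
${\cal S}$ is defined by local conditions, which we compare with the
Kummer conditions. They agree outside $S\cup\Sigma$, and at $\infty$ if
$\eta=1$. At the other places above $S$ the index is at most the order of
the group of components. At a place $w$ above $\Sigma$ both conditions
contain the image of $H^1(\OOO_w,D^*)$ with index at most $p^{d+1}$.

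The usual Selmer group is finite [Mi1]. Taking $k=K$, we see that
${\cal S}^\Gamma$ is finite, so $\XXX$ is finitely generated by Nakayama's
lemma. In the situation of b) the number of places of $L_n$ at which the
conditions differ is bounded, because $\kappa$ is admissible. Moreover, the
invariants of $\Gal(L/L_n)$ in ${\cal S}$ have dimension
$p^n\,{\rm rank}(\XXX)+O(1)$.
\qed

The next lemma is the central point of the argument.

\head{Lemma 3.3.} {\it There is an admissible $\kappa$ such that for each
$\theta_i$ one of the following holds: all classes in $\Sel(\rho_\kappa)$
come from $D^*$; or $Q=0$ and all classes come from the summand $D$.}
\head{Proof.}
Choose $\kappa$ such that the sum over the $\theta_i$ of the numbers
$\dim_F\Sel(\rho_\kappa)$ is minimal. By Lemma 3.2 b) we may assume that
$\kappa$ is surjective. Write $\rho=\rho_\kappa$, and fix a place
$x\notin S\cup\Sigma$ with $\kappa(G_x)\ne0$.

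Take a class in $\Sel(\rho)$, represented by $(\alpha,a)$ with $\alpha=0$
on $G_x$. The substitution $1+X\mapsto(1+X)^{-1}$ turns it into a pair
$(\beta,b)$ in $\Sel(\rho^{-1})$. We show that the cocycle $z$ in (5)
vanishes identically.

{\it Step 1: Two local classes for $\rho$ and $\rho^{-1}$ that satisfy the
condition at $v$ have trivial cup product.} For $v\in\Sigma$ we may assume
$\alpha=\beta=0$ and use (5). Let $v\notin\Sigma$, and multiply the classes
by a power of $X$ to make them integral. By Shapiro's lemma their
reductions modulo $X^{p^n}$ are families of classes over the completions of
$L_n$ above $v$. As in the proof of Lemma 3.2, the obstruction to their
being Kummer classes lies in a group of bounded order, so it is killed by a
power of $X$ independent of $n$. Since Kummer classes are orthogonal, the
claim follows for $n\to\infty$.

In particular, by the Hasse principle for the Brauer group we have
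$z(\sigma)=\sigma c-c$ for some $c=\sum c_iX^i\in\nu_F$. As $z$ vanishes on
$G_x$, each $c_i$ gives an element of $K_x^*/K_x^{*p}$.

Fix $i$. Let $S'$ be the union of $S$, $\Sigma$ and the finitely many
places $v\ne x$ at which $c_i$ is not a unit. Let $\kappa':G_K\to\ZZ_p$ be
unramified outside $x$ and zero on $G_v$ for $v\in S'$, and let $\xi$ be
its reduction modulo $p$.

{\it Step 2: The class $(\alpha,a)$ lifts to
$\Sel(\rho(1+\varepsilon\xi))$.} Apply Lemma 3.2 a) to the extension cut
out by $(\kappa,\kappa')$ and to the set $\Sigma\cup\{x\}$. We extend
scalars to $\FF_p[[X,Y]]$ by means of $(1+X)^\kappa(1+Y)^{\kappa'}$. The
ideals $P_j=(1+Y-(1+X)^j)$ with $j\in\ZZ$ are distinct primes of height
$1$. For $j=0$, and for all other $j$ with at most one exception, the fiber
of $\XXX$ at $P_j$ has dimension $\dim_F\Sel(\rho_{\kappa+j\kappa'})$. The
fiber dimension is at least the rank of $\XXX$, with equality for almost
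all $j$. By the minimality of $\kappa$, equality holds for $j=0$ and each
$\theta_i$. So $\XXX$ becomes free over the discrete valuation ring at
$P_0=(Y)$, and the map $\Hom(\XXX,F[\varepsilon])\to\Hom(\XXX,F)$, where
$Y$ acts as $\varepsilon$, is surjective.

{\it Step 3: $\xi$ vanishes on $c_i\in K_x^*/K_x^{*p}$.} Represent the lift
by a pair whose first entry vanishes on $G_x$. Such a representative is
unique, so it reduces to $(\alpha,a)$. Its cup product (5) with $(\beta,b)$
is a cocycle $z+\varepsilon z'$ for the character $1+\varepsilon\xi$.
Subtracting the coboundary of $c$, we see that
$$y(\sigma)=z'(\sigma)-\xi(\sigma)\,\sigma c$$
is a cocycle with values in $\nu_F$. Its coefficient $y_i$ defines an
element of ${\rm Br}(K)$, whose local invariants we calculate.

For $v\in S'$ we have $\xi=0$ on $G_v$. There $y=z'$ is the cup product of
$(\beta,b)$ with the $\varepsilon$-part of the lift, and it is trivial by
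Step 1. For $v\notin S'\cup\{x\}$ the cocycle $y_i$ is unramified with
values in the units, so it is again trivial. On $G_x$ we have $z'=0$ and
$y_i=-\xi c_i$, and the invariant is $\pm\xi(c_i)$ by local class field
theory. Since the invariants add up to $0$, we obtain $\xi(c_i)=0$.

By (6) this holds for every character $\xi$ of $K_x^*/UK_x^{*p}$. So $c_i$
is locally the class of an element of $U\subset K^*$. The group $\nu$
embeds into its local analogue, because $K_x/K$ is separable. Hence $c_i$
is $G_K$-invariant. As $i$ was arbitrary, $z=0$.

Now suppose $a\notin FQ$, so that also $b\notin FQ$. By (4), $a$ and $b$
are eigenvectors of $G_K$ in $\nu_F/FQ$ with the distinct characters
$\delta\rho^{-1}$ and $\delta\rho$. They are therefore linearly
independent, and $z=0$ gives $\alpha=0$. So the class comes from $D^*$. If
$a\in FQ$ and $Q\ne0$, then (4) shows that $(\alpha,a)$ is a coboundary. If
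$a=Q=0$, the class comes from $D$. To conclude, note that a vector space is
not the union of two proper subspaces.
\qed

We also need the following form of a formula of Cassels [Ca].

\head{Lemma 3.4.} {\it Let $E'=E$ for $\theta_2$ and $E'=\widetilde E$ for
$\theta_3$. Let $s^+$ and $s^-$ be the dimensions of the summands of
$\Sel(\rho_\kappa)$ that belong to $D^*$ and $D$. Then
$$s^--s^+=r\big(h(E'^{(p)})-h(E')\big)-\eta.$$}
\noindent{\bf Proof.}
Let $I$ and $J$ be the $\delta$-eigenspaces of the id\`ele group and the
id\`ele class group of $L_n(D)$ modulo $p$-th powers. The local Kummer
groups of $\Fr$ form a compact open subgroup $H\subset I$, and by local
duality [Mi4, III.7] their annihilators are the local Kummer groups of
$\Ver$. So over $L_n$ the Selmer group of $\Fr$ is the kernel of $H\to J$,
and that of $\Ver$ is dual to the cokernel.

If we replace $H$ by the unit id\`eles, kernel and cokernel become
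eigenspaces of $\Pic[p]$ and $\Pic/p$, whose orders agree up to a factor
$p$. Comparing the two subgroups place by place, we find that up to this
factor
$$\frac{\#\Sel_\Ver}{\#\Sel_\Fr}=\prod_w
\frac{\#\,{\rm coker}(\Ver:E'^{(p)}(L_{n,w})\to E'(L_{n,w}))}
{\#\ker(\Ver:E'^{(p)}(L_{n,w})\to E'(L_{n,w}))}.$$
By comparison of Haar measures the factor at $w$ is
$c_w(E')c_w(E'^{(p)})^{-1}|\Ver^*\omega/\omega'|_w^{-1}$, where $c_w$ is
the Tamagawa number and $\omega$, $\omega'$ are N\'eron differentials.
Since $L_n/K$ is unramified at $S$, the differentials contribute
$q^{p^n(h(E'^{(p)})-h(E'))}$. If $\eta=1$, each of the $p^n$ places above
$\infty$ contributes $1/p$. The contribution of the remaining Tamagawa
numbers is bounded. Now apply Lemma 3.2 b).
\qed

\noindent{\bf Proof of Proposition 3.1.}
Take $\kappa$ from Lemma 3.3. Then $s^+s^-=0$ for $\theta_2$ and for
$\theta_3$. Since $h(E^{(p)})>h$, Lemma 3.4 gives $s^-\ge s^+$ and hence
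$s^+=0$ for $\theta_2$. Since $h(\widetilde E)=h$, it gives $s^-\le s^+$
and hence $s^-=0$ for $\theta_3$.

The conditions (ii) for $[p]$, for $\Fr:E\to E^{(p)}$ and for
$\Ver:E\to\widetilde E$ all mean vanishing in $H^1(K_v',E)$. So a Selmer
class for $\theta_1$ that comes from $D^*$ or from $D$ comes from one of
the two spaces that we just showed to be zero. By Lemma 3.3 we have
$\Sel(\rho_\kappa)=0$ for $\theta_1$. Thus the $p$-Selmer groups of $E$
over the fields $L_n$ have bounded order.

Let $B_n$ be the kernel of the trace map
${\rm Res}_{L_n/K}E\to{\rm Res}_{L_{n-1}/K}E$. It is an abelian variety of
dimension $d_n=p^n-p^{n-1}$ with an action of $\ZZ[\zeta_{p^n}]$, and
$L(B_n,1)$ is the product of the $d_n$ conjugate values $L(E,\chi,1)$ with
$\chi$ of order $p^n$. The $p$-Selmer group of $B_n$ maps to that of
$E/L_n$ with a kernel of order at most $p$, so it has bounded order. But
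$(p)=(1-\zeta_{p^n})^{d_n}$, and a $p$-primary module whose $p$-torsion has
length less than $d_n$ is killed by $p$. So for large $n$ the group
$B_n(K)$ is finite and $\Sha(B_n)[p^\infty]$ has bounded order.

By the main theorem of [KaTr], the finiteness of one primary component of
$\Sha$ implies the full Birch and Swinnerton-Dyer formula for an abelian
variety over $K$. Hence $L(B_n,1)\ne0$ and
\begin{equation}
d_n\ord_pL(E,\chi,1)\le\ord_p\Omega(B_n)+O(1).
\end{equation}
Here $\Omega(B)=q^{\chi(\PP^1,\,{\rm Lie}\,{\cal B})}\prod_vc_v(B)$, with
${\cal B}$ the N\'eron model, is the Tamagawa volume of the adelic points
of $B$.

The trace map is smooth. So $\Omega(B_n)$ is the quotient of the volumes of
the two restrictions of scalars, multiplied by the orders of the cokernels
of the local trace maps. These cokernels are trivial at split places and at
unramified places of good reduction, which leaves a bounded number of
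places. Above $S$ they are quotients of groups of components. Above
$\Sigma$ they are dual to the kernel of restriction on $H^1(\,\cdot\,,E)$
in an extension of degree $p$. This kernel has order at most $p^3$, since
the $D$-component of a class of $E[p]$ that becomes a Kummer class lies in
a group of order at most $p^2$, and the Kummer classes have index at most
$p$ in $H^1(\,\cdot\,,D^*)$.

The Tamagawa numbers of $E/L_n$ contribute $\eta p^n\ord_pM+O(1)$ to the
valuation of the volume. Riemann-Roch and the conductor-discriminant
formula now give
$$\ord_p\Omega(B_n)=d_n\big(\eta\ord_pM+r(1-h-d(\chi)/2)\big)+O(1).$$
Together with (7) this proves the proposition.
\qed

\subsection*{4. The main results}

\noindent{\bf Theorem 4.1.} {\it Let $\CCC$ be any isogeny class of
elliptic curves over $\FF_q(T)$ with split multiplicative reduction at
$\infty$. Let $h$ be its least height, and let $E_1$ be the unique curve of
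height $h$ with the largest pole order $M=-v_\infty(j(E_1))$. Let $N$ be
the greatest common divisor of the numbers of points of the good
reductions, and put $\Lambda=q^{h-1}L(E_1,1)\in\ZZ$.
\begin{itemize}
\item[a)] The strong Weil curve $E_0$ of $\CCC$ satisfies
$$-v_\infty(j(E_0))=\gcd(M,N\Lambda).$$
\item[b)] The group $E_1(\FF_q(T))$ has exactly one subgroup $H$ of order
$k=M/\gcd(M,N\Lambda)$, and $E_0\cong E_1/H$.
\end{itemize}}
\noindent{\bf Proof.}
a) We first show that $p^m=q^{h-1}$, an equality that was anticipated in
[P\'al]. Take $\chi$ from Proposition 3.1 with $\eta=0$. It has the form
$\chi_1\zeta^{\deg}$, where $\chi_1$ is trivial or a primitive character of
$p$-power order of some $G_\mm$. There is only one prime above $p$ in
$\QQ(\zeta_{p^n})$, so $\ord_p\tau(\overline{\chi_1})=rd(\chi)/2$. By
Lemma 1.3 the number $p^mq^{d(\chi)/2}L(E,\chi,1)$ is $p$-integral. For
$n\to\infty$ we get $m\ge r(h-1)$, and Theorem 1.2 b) gives equality. So
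the numbers $q^{h-1}[\gamma]$ form the group $c(E_0)\ZZ$.

Next take $\chi$ from Proposition 3.1 with $\eta=1$. It is a primitive
character of some $G_\mm$ with $\mm$ prime to $\nn$, and
$$q^{h-1}\tau(\overline\chi)L(E,\chi,1)
=\sum_{a\in G_\mm}\overline\chi(a)\,q^{h-1}(\lambda(a/\mm)-\lambda(0)).$$
The differences on the right are periods, so the sum is divisible by
$c(E_0)$. For $n\to\infty$ we get $\ord_pc(E_0)\le\ord_pM$. With
Lemma 1.1 a) this shows that $c(E_0)$ divides $M$. By Lemma 1.3 c) it also
divides every $N_x\Lambda$, and hence $N\Lambda$.

For the converse, fix a prime number $\ell$ and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma_0(\nn)$. We may assume $b\ne0$, as otherwise $[\gamma]=0$.
Unipotent matrices have finite order and thus period $0$. Multiplying
$\gamma$ from the left by a lower triangular one, we can replace $d$ by any
$x\equiv d\bmod\nn b$. By the prime number theorem for arithmetic
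progressions we can take $x$ monic and irreducible of any sufficiently
large degree. We choose a large prime number as degree. Then $x$ is
ordinary, and $\ell$ does not divide $\#G_x=(q^{\deg x}-1)/(q-1)$. Fourier
inversion on $G_x$ and Lemma 1.3 give
$$[\gamma]=\lambda(b/x)-\lambda(0)=\frac1{\#G_x}\Big(-N_xL(E,1)
+\sum_{\chi\ne1}\chi(b)\tau(\overline\chi)L(E,\chi,1)\Big).$$
Applying Proposition 2.1 to $E_1$ we obtain
\begin{equation}
q^{h-1}[\gamma]\equiv-\frac{N_x\Lambda}{\#G_x}\pmod{M\ZZ_\ell}.
\end{equation}
So $\gcd(M,N\Lambda)$ divides all numbers $q^{h-1}[\gamma]$, and therefore
it divides $c(E_0)$.

\medskip\noindent
b) Suppose $d\equiv1\bmod\nn$. Then the prime $x$ chosen for $\gamma$ also
serves for the matrix
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, whose period
is $0$. The right side of (8) depends only on $x$. As $\ell$ was arbitrary,
it follows that $q^{h-1}[\gamma]\in M\ZZ$.

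Let $Y\to X_0(\nn)$ be the pullback under $\pi$ of the \'etale cover
$\CC_\infty^*/t^{k\ZZ}\to\CC_\infty^*/t^\ZZ$. By Theorem 1.2 a) it is the
$\ZZ/k$-torsor given by $\gamma\mapsto q^{h-1}[\gamma]/c(E_0)\bmod k$. We
have just seen that this homomorphism factors through
$d\in(A/\nn)^*/\FF_q^*$. So $Y$ is a quotient of $X_1(\nn)$ by a group of
diamond operators. Since $X_1(\nn)$ and these operators are defined over
$K$, the torsor is defined over $K$.

By Cartier duality the torsor corresponds to a $K$-homomorphism from
$\mu_k$ to the Jacobian of $X_0(\nn)$. Over $\CC_\infty$ this is the
inclusion of $\mu_k$ into the Tate curve $E_0$, followed by $\pi^*$. As
$\pi^*$ is a closed immersion defined over $K$, the inclusion
$\mu_k\to E_0$ is defined over $K$, too. The curve $E_0/\mu_k$ has Tate
period $t^k$ and pole order $kc(E_0)=M$, so it is $E_1$ by Lemma 1.1 c).
The dual isogeny $E_1\to E_0$ has the constant group $\ZZ/k$ as its kernel.
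By Lemma 1.1 d) there is no other subgroup of order $k$ in $E_1(K)$.
\qed

\noindent{\bf Corollary 4.2.} {\it
\begin{itemize}
\item[a)] If $L(E_1,1)=0$, or if $E_1(K)$ is torsion free, then $E_1$ is
the strong Weil curve.
\item[b)] If $L(E_1,1)\ne0$, then $k$ is the denominator of
$$\frac{N\cdot\#\Sha(E_1)\cdot\prod_{v\ne\infty}c_v(E_1)}{(\#E_1(K))^2}.$$
\end{itemize}}
\noindent{\bf Proof.}
Part a) is immediate. In b) the fraction equals $N\Lambda/M$ by the Birch
and Swinnerton-Dyer formula, which is known in this case [Mi2], [KaTr].
\qed

Since $E_1\to E_0$ is separable, $E_0$ has height $h$. The inequality of
Pesenti and Szpiro [PeSz], applied to a Frobenius minimal curve in $\CCC$,
says $2h\le\deg(\nn)-1$. So $E_0$ gives a rational surface whenever
$\deg(\nn)\le4$. For degree $3$ this is [Sch, Theorem 2.8], and for degree
$4$ it was suggested there.

\subsection*{5. Complements}

Let $e(E)$ be the largest integer $e$ such that $j(E)$ is a $p^e$-th power,
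or equivalently, such that $E\cong E'^{(p^e)}$ for some $E'$ over $K$.
Isogenies of degree prime to $p$ preserve $e(E)$. By Lemma 1.1 and
Theorem 4.1, for any Frobenius minimal $E\in\CCC$ we have
\begin{equation}
e(E_0)=\max\{e\ :\ h(E^{(p^e)})=h(E)\}-\ord_pk.
\end{equation}

\head{Theorem 5.1.} {\it For every $q$ the supremum of $e(E_0)$ over all
strong Weil curves over $\FF_q(T)$ is given by the following table.}
$$\begin{array}{|l|c|c|c|c|}\hline
\hbox{characteristic}&2&3&5,\ 7,\ 11&\ge13\\ \hline
\sup e(E_0)&\infty&2&1&0\\ \hline
\end{array}$$
\noindent{\bf Proof.}
We begin with the upper bounds. Suppose $h(E^{(p^e)})=h(E)$, so that
$\Ver^e$ is \'etale on N\'eron models.

For $p\ge5$ the number $v(\Delta)-\max(0,-v(j))$ is the same for $E$ and
$E^{(p^2)}$ at every place, because it is less than $12$ and
$p^2\equiv1\bmod12$. So the heights differ by $(p^2-1)\deg(j(E))/12$, and
$e\le1$. For $p\ge13$ there is a supersingular invariant different from $0$
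and $1728$. At a place where $j(E)$ takes this value, $E$ is a quadratic
twist of a curve with good supersingular reduction. There $\Ver$ is not
\'etale, so $e=0$.

For $p=3$ take a zero $v$ of $j=j(E)$, and let $\mathsf H$ be the Hasse
invariant of a N\'eron differential at $v$. Then $E$ has the equation
$Y^2=X^3+\mathsf HX^2-\mathsf H^3/j$. Rescaling lowers $v(\mathsf H)$ by
$2$, so minimality implies $v(\mathsf H)<v(j)/3+2$. Pulling back a
differential by $\Ver$ does not change its Hasse invariant. Hence
$\mathsf H^6/j^{3^e}$ is a minimal discriminant of $E^{(3^e)}$, and
$3^ev(j)\le6v(\mathsf H)<2v(j)+12$. This forces $e\le2$.

Now we show that the bounds are attained. If the character $\delta$ from
Section 3 is non-trivial, no curve in the class has a rational point of
order $p$, so $p\nmid k$.

For $p=5,7,11$ consider
$$E:\quad Y^2=X^3-27T^3(T-1)^3(T+1)^2X+54T^4(T-1)^5(T+1)^3.$$
It has $j=1728T$ and split multiplicative reduction at $\infty$. The
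minimal discriminant has orders $(8,9,6,1)$ at $T=0,1,-1,\infty$. For
$E^{(p)}$ the orders are $(4,9,6,5)$, $(8,3,6,7)$ and $(4,3,6,11)$,
respectively. So both curves have height $2$. At $T=-1$ the curve is a
ramified quadratic twist of one with ordinary reduction, so $\delta\ne1$.
By (9) we get $e(E_0)=1$.

For $p=3$ the curves $Y^2=X^3+X^2-T^{-3^i}$ with $i\le2$ have height $1$,
since the last one is isomorphic to $Y^2=X^3+T^2X^2-TX+1$. Their quadratic
twists by $T^2-1$ have height $2$ and split multiplicative reduction at
$\infty$, and for them $\delta\ne1$. So in this class $e(E_0)=2$.

For $p=2$ and $n\ge1$ consider
$$E:\quad Y^2+XY=X^3+T^{1-2n}X^2+T^{-1}.$$
The curve $E^{(2^i)}$ has the equation $Y^2+T^nXY=X^3+TX^2+T^{6n-2^i}$, so
its height is at most $n$ if $2^i\le6n$. For $i=0$ Tate's algorithm shows
that this equation is minimal at $T$ (of type $I_\nu^*$), with discriminant
$T^{12n-1}$. So $h(E)=n$. Since $T^{1-2n}$ is not of the form $b^2+b$, no
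curve in the class has a rational point of order $4$ [Sch, Lemma 1.3]. Thus
$4\nmid k$, and $e(E_0)\ge\lfloor\log_2(6n)\rfloor-1$.
\qed

Finally we compare Theorem 4.1 with two known cases in which $E_0\ne E_1$.

\head{Example 5.2.}
If $\deg(\nn)=3$, then $h=1$ and the $L$-function is $1$. So
$-v_\infty(j(E_0))=\gcd(M,N)$.

Let $q$ be even and consider the class of $Y^2+XY=X^3+T^{-1}$, which has
$\nn=T^3$. The curve $Y^2+XY=X^3+T^{-8}$ is isomorphic to $Y^2+TXY=X^3+X$
and still has height $1$. As $M\le12$, this is $E_1$, and $M=8$. All good
reductions have a point of order $4$, but not all have one of order $8$
(see the proof of [Sch, Theorem 2.1]). So $k=2$, and $E_0$ is
$Y^2+XY=X^3+T^{-4}$, in agreement with that theorem. In particular, $k$ can
be divisible by $p$.

For $q=2$ and $\nn=(T-1)(T^2+T+1)$ the curve $Y^2+TXY+Y=X^3$ has height $1$
and pole order $9$, so it is $E_1$. It has a rational point of order $3$,
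and its reduction modulo $T$ has $3$ points. So $N=3$ and $k=3$. The strong
Weil curve is the quotient by $\langle(0,0)\rangle$ and has pole order $3$,
as was found in [GeRe, Example 9.7.4].

\subsection*{\hspace*{10.5em} References}
\begin{itemize}
\item[{[AsSt]}] A. Ash and G. Stevens: Modular forms in characteristic
$\ell$ and special values of their $L$-functions, {\it Duke Math. J.}
{\bf 53} (1986), 849-868
\item[{[Ca]}] J. W. S. Cassels: Arithmetic on curves of genus 1. VIII,
{\it J. Reine Angew. Math.} {\bf 217} (1965), 180-199
\item[{[Ge]}] E.-U. Gekeler: Analytical construction of Weil curves over
function fields, {\it J. Th\'eor. Nombres Bordeaux} {\bf 7} (1995), 27-49
\item[{[GeRe]}] E.-U. Gekeler and M. Reversat: Jacobians of Drinfeld
modular curves, {\it J. Reine Angew. Math.} {\bf 476} (1996), 27-93
\item[{[Gr]}] R. Greenberg: Iwasawa theory for elliptic curves, {\it in:
Arithmetic Theory of Elliptic Curves}, Springer LNM 1716, 1999, pp. 51-144
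\item[{[Il]}] L. Illusie: Complexe de de Rham-Witt et cohomologie
cristalline, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 12} (1979), 501-661
\item[{[KaTr]}] K. Kato and F. Trihan: On the conjectures of Birch and
Swinnerton-Dyer in characteristic $p>0$, {\it Invent. Math.} {\bf 153}
(2003), 537-592
\item[{[Ma]}] B. Mazur: Modular curves and the Eisenstein ideal,
{\it Publ. Math. IH\'ES} {\bf 47} (1977), 33-186
\item[{[MaRu]}] B. Mazur and K. Rubin: Ranks of twists of elliptic curves
and Hilbert's tenth problem, {\it Invent. Math.} {\bf 181} (2010), 541-575
\item[{[Mi1]}] J. S. Milne: Elements of order $p$ in the
Tate-\v Safarevi\v c group, {\it Bull. London Math. Soc.} {\bf 2} (1970),
293-296
\item[{[Mi2]}] J. S. Milne: On a conjecture of Artin and Tate,
{\it Ann. of Math.} {\bf 102} (1975), 517-533
\item[{[Mi3]}] J. S. Milne: Values of zeta functions of varieties over
finite fields, {\it Amer. J. Math.} {\bf 108} (1986), 297-360
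\item[{[Mi4]}] J. S. Milne: {\it Arithmetic Duality Theorems}, second
edition, BookSurge, 2006
\item[{[P\'al]}] A. P\'al: The Manin constant of elliptic curves over
function fields, {\it Algebra Number Theory} {\bf 4} (2010), 509-545
\item[{[Pa1]}] M. Papikian: Pesenti-Szpiro inequality for optimal elliptic
curves, {\it J. Number Theory} {\bf 114} (2005), 361-393
\item[{[Pa2]}] M. Papikian: Abelian subvarieties of Drinfeld Jacobians and
congruences modulo the characteristic, {\it Math. Annalen} {\bf 337}
(2007), 139-157
\item[{[PeSz]}] J. Pesenti and L. Szpiro: In\'egalit\'e du discriminant
pour les pinceaux elliptiques \`a r\'eductions quelconques,
{\it Compositio Math.} {\bf 120} (2000), 83-117
\item[{[Sch]}] A. Schweizer: Strong Weil curves over $\FF_q(T)$ with small
conductor, arXiv:1002.2260
\item[{[Shi]}] T. Shioda: On the Mordell-Weil lattices,
{\it Comment. Math. Univ. St. Pauli} {\bf 39} (1990), 211-240
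\item[{[St]}] G. Stevens: Stickelberger elements and modular
parametrizations of elliptic curves, {\it Invent. Math.} {\bf 98} (1989),
75-106
\end{itemize}

\end{document}
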